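\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\sym}{\mathbf{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\title{On the Growth of Zariski Multiplets of Branch Curves from Irregular Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an asymptotic formula for the number of deformation types of surfaces with ample canonical class, irregularity $q$ and $\chi\leq x$, and for the largest Zariski multiplet formed by their pluricanonical branch curves. For $q$ large and $x\geq 5q$ the logarithm of either number is $2q\log q+O(x\log(x/q)+x\sqrt{\log x})$. When $x/q$ is bounded, the formula also holds for the numbers of irreducible and of connected components of the Gieseker moduli space. The upper bound comes from a B\'ezout inequality over the moduli space of curves, in which Weil--Petersson volumes play the role of degrees.
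\end{abstract}

\maketitle

\section{Introduction}

Plane curves which have the same degree and singularities, but pairwise different embedded topology, form a \emph{Zariski multiplet}; the terminology goes back to Artal \cite{A94}. Surfaces of general type are a rich source of such curves. The branch curve of a generic projection of a pluricanonical model is irreducible and has only nodes and cusps. Their numbers depend only on the Chern numbers of the surface, while the embedded curve remembers the topology of the surface \cite[\S5]{K99}, \cite{LP18}. Thus two counting problems are tied together:
\begin{quote}
How many deformation types of surfaces are there with bounded numerical invariants, and how large are the multiplets formed by their branch curves?
\end{quote}

We determine the leading term for surfaces of large irregularity. Let $N(x,q)$ be the number of deformation types of smooth complex surfaces $S$ with $K_S$ ample, $\chi(\OO_S)\leq x$ and $q(S)=q$. Let $N_m(x,q)$ be the largest cardinality of a Zariski multiplet consisting of generic $m$-canonical branch curves of such surfaces.

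\begin{theo}\label{main}
Fix $m\geq2$. For all sufficiently large $q$ and all $x\geq5q$, both $\log N(x,q)$ and $\log N_m(x,q)$ are of the form
\[
2q\log q+O\Big(x\log\frac xq+x\sqrt{\log x}\Big),
\]
where the implied constant depends only on $m$.
\end{theo}

So both numbers are $q^{(2+o(1))q}$ when $5q\leq x=o(q\sqrt{\log q})$. In this range the leading term does not depend on $x$, and it is already attained by the \'etale covers of a single surface. In the wider range $q=x^{1-o(1)}$ both numbers are $q^{2q}x^{o(x)}$. For bounded $x/q$ ampleness is not needed.

\begin{theo}\label{gieseker}
Fix $A\geq5$. Consider the moduli space of all surfaces of general type with irregularity $q$ and $\chi\leq Aq$. As $q\to\infty$, the number of its irreducible components and the number of its connected components are both
\[
\exp\big(2q\log q+O_A(q\sqrt{\log q})\big).
\]
\end{theo}

The method applies to plane curves whether or not they are branch curves. By an \emph{equisingular class} we mean a connected component of the space of irreducible plane curves of given degree, with given numbers of nodes and ordinary cusps and no other singularities. Curves in the same class have the same embedded topology.

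\begin{theo}\label{cuspidal}
There are at most $g^{2g}\exp O(d+g\sqrt{\log g})$ equisingular classes of degree $d$ and geometric genus $g\geq2$.
\end{theo}

Let us compare these results with earlier work. Artal and Tokunaga \cite{AT04} found multiplets of size linear in the degree $d$. Degtyarev \cite{D09} found exponentially many equisingular families with the same singularities, without distinguishing them topologically. L\"onne and Penegini used regular surfaces isogenous to a product to obtain $\exp(\chi^{1/2-\varepsilon})$ components of the moduli space \cite{LP16}, and from these multiplets of size $\exp(d^{1/2-\varepsilon})$ \cite{LP18}; see \cite{LP25} for the Galois action. In the other direction, Catanese \cite{Cat92} applied B\'ezout estimates to Chow varieties and bounded the number of components containing regular surfaces with $K^2=y$ by $y^{77y^2}$.

The multiplets constructed here have size $d^{(1/315+o(1))d}$. The last remark of \cite{LP18} points out that a bicanonical branch curve might have many Zariski partners of a different kind. Such a curve has genus $2d+1$, so by Theorem \ref{cuspidal} it has at most $d^{(4+o(1))d}$ partners of any kind.

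Our lower bound uses a familiar device, namely finite covers of a manifold whose fundamental group has a large quotient, as in \cite{BGLM}; see also \cite{St} for a count of ball quotients. The main work is to prove an upper bound with the same leading term. For this we regard a branch curve as a map from a variable curve of genus $g$, and count the components of a space of such maps by a B\'ezout inequality relative to $\Mb_g$. The factor $g^{2g}$ is the Weil--Petersson volume of $\Mb_g$. To turn a volume bound into a count, we show that every subvariety of $M_g$ has volume at least $g^{-o(g)}$. The outcome, Theorem \ref{maps}, is an algebraic counterpart of the upper bound of Kahn and Markovi\'c \cite{KM} for essential surfaces in a hyperbolic $3$-manifold.
\medskip

The paper is arranged as follows. In Section \ref{prelim} we recall generic coverings and show that a surface of large irregularity is fibred over a curve of large genus. Section \ref{secbezout} contains the B\'ezout inequality. In Section \ref{secvol} we estimate volumes and count families of curves, which proves Theorem \ref{cuspidal}. In the last section we construct the multiplets and prove Theorems \ref{main} and \ref{gieseker}.

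%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on branch curves and irregular surfaces}\label{prelim}

Let $B\subset\PP^2$ be an irreducible curve with only nodes and ordinary cusps. A \emph{generic covering} branched along $B$ is a connected finite normal covering whose monodromy sends
\begin{enumerate}
\item meridians to transpositions,
\item the two local meridians at a node to disjoint transpositions,
\item the two standard local meridians at a cusp to non-commuting transpositions.
\end{enumerate}
The covering surface is then smooth, and the ramification curve $R$ is the normalization of $B$; see \cite{Cat86,K99}. We use the following results.

\begin{theo}[\cite{CF11}, \cite{K99,K08}]\label{chisini}
Let $S\subset\PP^N$ be a smooth surface of general type. A generic projection $S\to\PP^2$ is a generic covering, and every generic covering with the same branch curve is isomorphic to it.
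\end{theo}

If $mK_S$ is very ample and defines the embedding, we call $B$ a \emph{generic $m$-canonical branch curve}. Then $R\in|(3m+1)K_S|$, and the degree, the geometric genus and the number of cusps of $B$ are given by
\begin{equation}\label{invariants}
d=m(3m+1)K_S^2,\qquad 2g-2=(3m+1)(3m+2)K_S^2,\qquad c=3m^2K_S^2+2g-2-e(S).
\end{equation}
The next lemma is essentially contained in \cite{K99,LP18}.

\begin{lem}\label{transfer}
Let $B_1,B_2$ be generic $m$-canonical branch curves of $S_1,S_2$.
\begin{enumerate}
\item If $(\PP^2,B_1)$ and $(\PP^2,B_2)$ are homeomorphic, so are $S_1$ and $S_2$.
\item If $B_1$ and $B_2$ lie in one equisingular class, then $S_1$ and $S_2$ are deformation equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions on the monodromy are topological. Hence a homeomorphism of pairs transports the monodromy of $S_2$ to that of a generic covering $S_1'$ branched along $B_1$. The homeomorphism lifts to the unramified parts and extends over the branch curves, because the points of a normal covering above a given point are the orbits of the local monodromy group. By Theorem \ref{chisini} we have $S_1'\cong S_1$, which proves (1).

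For (2), join $B_1$ to $B_2$ by a chain of equisingular families over discs. Over a disc $\Delta$ the family of pairs is topologically trivial. It is also locally a holomorphic product, since nodes and cusps have no moduli. So a generic covering of one fibre extends to a finite normal covering of $\PP^2\times\Delta$ which is locally a product, that is, to a smooth family of generic coverings. At the end of the chain we reach $S_2$, again by Theorem \ref{chisini}.
\end{proof}

The classical Castelnuovo--de Franchis inequality produces an irrational pencil when $p_g\leq2q-4$; see \cite{DL} for recent work on the next case. As an auxiliary tool we need a quadratic version. We include a proof, without any claim of priority. It combines the Hodge index theorem with a minimization in the style of Kempf and Ness.

\begin{prop}\label{cdf}
A smooth projective surface with $q\geq3$ and $4p_g<q^2$ has a fibration onto a curve of genus at least $q/2$.
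\end{prop}

\begin{proof}
Suppose there is no such fibration. The intersection form on $H^{1,1}(S,\RR)$ is Lorentzian. For $0\neq\alpha\in H^0(\Omega^1_S)$, the class $\eta_\alpha=[i\alpha\wedge\bar\alpha]$ is non-zero, isotropic, and lies in the closed positive cone. For $w$ in this cone, $h_w(\alpha,\alpha)=\eta_\alpha\cdot w$ defines a semipositive Hermitian form on $H^0(\Omega^1_S)$, which is definite if $w^2>0$. Note that
\begin{equation}\label{wedge}
\eta_\alpha\cdot\eta_\beta=\int_S\alpha\wedge\beta\wedge\overline{\alpha\wedge\beta}=:\|\alpha\wedge\beta\|^2 .
\end{equation}

Let $f\neq0$ be an isotropic class in the cone. If $\alpha,\beta\in\ker h_f$, then $\eta_\alpha$ and $\eta_\beta$ are multiples of $f$, so $\alpha\wedge\beta=0$. By the Castelnuovo--de Franchis theorem and our assumption, $\dim\ker h_f<q/2$. Thus $h_f$ has rank at least $s=\lfloor q/2\rfloor+1$.

Fix $w_0$ on the hyperboloid $\{w^2=1\}$ in the positive cone. Every point of the hyperboloid can be written as $w=e^{-t}w_0+(\sinh t)f$ with $t\geq0$, $f^2=0$ and $f\cdot w_0=1$. These $f$ form a compact set. So the $s$ largest eigenvalues of $h_f$ relative to $h_{w_0}$ have a uniform positive lower bound, and $\det h_w\geq\mathrm{const}\cdot e^{(2s-q)t}$ for $t\geq1$. Hence $\det h_w$ attains its minimum at some point $w$ of the hyperboloid.

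Put $\theta=\sum_j i\alpha_j\wedge\bar\alpha_j$ for an $h_w$-orthonormal basis; this form does not depend on the basis. The derivative of $\log\det h_w$ in a direction $u\perp w$ is $[\theta]\cdot u$, and it vanishes. Since $[\theta]\cdot w=q$, we get $[\theta]=qw$ and $\int_S\theta^2=q^2$.

For unit vectors $\alpha,\beta$, the classes $\eta_\alpha-w$ and $\eta_\beta-w$ lie in the negative definite space $w^\perp$ and have square $-1$. By \eqref{wedge}, $\|\alpha\wedge\beta\|^2\leq2$. Let $\phi_1,\dots,\phi_{p_g}$ be an orthonormal basis of $H^0(K_S)$. Given a point of $S$, choose the $\alpha_j$ so that $\alpha_3,\dots,\alpha_q$ vanish there. At this point, by Cauchy--Schwarz,
\[
\theta^2=2\,\alpha_1\wedge\alpha_2\wedge\overline{\alpha_1\wedge\alpha_2}\ \leq\ 4\sum_j\phi_j\wedge\bar\phi_j .
\]
Integration gives $q^2\leq4p_g$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
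\section{A B\'ezout inequality over the moduli space of curves}\label{secbezout}

Let $g\geq2$. In this section and the next, implied constants are absolute unless a dependence is indicated. For a family $\pi$ of stable curves over a projective base, the relative dualizing sheaf $\omega$ is nef \cite[Ch.~XIV]{ACG}, and the vector bundles $\pi_*\omega^k$ are nef for $k\geq2$ \cite[\S4]{Ko90}. The class $\kappa=\pi_*(c_1(\omega)^2)$ is an ample $\QQ$-divisor class on the coarse space $\Mb_g$ \cite[Ch.~XIV]{ACG}.

\begin{defin}
Put $a=\kappa/(2g-2)$. A \emph{locus} is a closed subset $Z\subset\Mb_g$ all of whose irreducible components $Z_i$ meet $M_g$. Its \emph{volume} is
\[
v(Z)=\sum_i a^{\dim Z_i}\cdot Z_i .
\]
\end{defin}

For irreducible $Z$ of dimension $t$, the Weil--Petersson volume is $(2\pi^2\kappa)^t\cdot Z/t!$. It agrees with $v(Z)$ up to a factor $e^{O(g)}$.

Let $\lambda\colon\Mb\to\Mb_g$ be the normalization of $\Mb_g$ in the moduli space of curves with level $3$ structure. It is a projective variety and carries a stable curve $\pi\colon\mathcal C\to\Mb$ \cite{De85}. The map $\lambda$ is the quotient by $\Gamma=\mathrm{Sp}_{2g}(\ZZ/3\ZZ)$, and the stabilizers over $M_g$ have order at most $84g$. So for an irreducible locus $Z$ the components $T$ of $\lambda^{-1}(Z)$ form one $\Gamma$-orbit, and
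\begin{equation}\label{level}
\frac{|\Gamma|}{84g}\,v(Z)\ \leq\ \sum_T a^{\dim T}\cdot T\ \leq\ |\Gamma|\,v(Z).
\end{equation}

Fix $k\geq2$ and $r\geq1$. The bundle $E=(\pi_*\omega^k)^{\oplus r}$ has rank $\rho=r(2k-1)(g-1)$. Let $P\to\Mb$ be the bundle of lines in $E$, and let $\zeta=\OO_P(1)$. Let $P^\circ$ be the part of $P$ over the smooth curves. A point of $P^\circ$ is a curve $X$ with level structure, together with sections $s_1,\dots,s_r$ of $\omega_X^k$, not all zero, up to a common scalar. Restrictions to a subvariety $T\subset\Mb$ are denoted by $P_T$ and $P_T^\circ$.

\begin{defin}
An \emph{equation of degree $j\geq1$} is a bundle map $F\colon\Sym^jE\to\pi_*\omega^l$ with $2\leq l\leq j(k+1)$. Its zero locus is the set of points $(X,s)\in P^\circ$ for which the section $F(s)$ vanishes identically on $X$.
\end{defin}

Homogeneous polynomials in the $s_i$ are equations. So are their products with the Wronskians $s_i\,ds_{i'}-s_{i'}\,ds_i$, which take values in $\omega^{2k+1}$ through the natural map $\Omega^1_{\mathcal C/\Mb}\to\omega$.

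\begin{prop}\label{bezout}
Fix $J\geq1$. One can assign a number $\deg W$ to every irreducible closed subvariety $W\subset P^\circ$ in such a way that the following hold.
\begin{enumerate}
\item If $T\subset\Mb$ is irreducible, closed and not contained in the boundary, then
\[
\deg P_T^\circ\leq e^{O(krg)}\,a^{\dim T}\cdot T .
\]
\item If $T$ is the closure of the image of $W$ in $\Mb$, then $\deg W\geq a^{\dim T}\cdot T$.
\item If $W_1,W_2,\dots$ are the irreducible components of the common zero locus in $W$ of a set of equations of degree at most $j\leq J$, then
\[
\sum_i\deg W_i\leq j^{\dim W}\deg W .
\]
\end{enumerate}
The constant in (1) does not depend on $J$.
\end{prop}

\begin{proof}
Put $\xi=\zeta+(2k+3)a$. We do not claim that $\xi$ is nef along the boundary, and we shall work with its moving part.

We represent $\kappa$ by the Deligne pairing $\langle\omega,\omega\rangle$ \cite{De87}. The $\QQ$-line bundle $\omega+\pi^*a$ is ample on $\mathcal C$, because $\omega$ is nef and relatively ample and $a$ is ample. Choose $n$ so divisible that, for every $j\leq J$, the number $\mu=n/j$ is an integer, and
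\[
\mu a\qquad\text{and}\qquad L_j=\frac{\mu}{2g-2}(\omega+\pi^*a)
\]
are very ample line bundles on $\Mb$ and on $\mathcal C$ respectively. The bundle $L_j$ has degree $\mu$ on the fibres. For $\sigma\in H^0(\mathcal C,L_j)$, the fibrewise resultant with $\sigma$ is a homogeneous polynomial map of degree $\mu$,
\[
\Res_\sigma\colon\pi_*\omega^l\longrightarrow\langle\omega^l,L_j\rangle=\frac{l\mu}{2g-2}\big(\kappa+(2g-2)a\big)=2l\mu a .
\]
It vanishes on a section of $\omega_X^l$ exactly when this section has a common zero with $\sigma|_X$. To an equation $F$ of degree $j$ we attach the sections
\begin{equation}\label{res}
\Res_\sigma(F(s))\cdot\tau\ \in H^0(P,n\xi),\qquad \tau\in H^0\big(\Mb,\,(j(2k+3)-2l)\mu a\big).
\end{equation}
The bundle of which $\tau$ is a section is very ample, since $l\leq j(k+1)$. A non-zero section on a smooth curve has finitely many zeros, and a general $\sigma$ avoids them. Hence the common zero set of the sections \eqref{res} in $P^\circ$ is the zero locus of $F$. Moreover they lie in the $\mu$-th power of the ideal of this locus.

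Taking $F=s_1,\dots,s_r$, we see that $|n\xi|$ has no base point on $P^\circ$. It defines a morphism $\Phi\colon P^\circ\to\PP^N$. For $W$ of dimension $w$, let $\widetilde W\subset P\times\PP^N$ be the closure of the graph of $\Phi|_W$, and let $H$ be the hyperplane class of $\PP^N$. We define
\[
\deg W=n^{-w}\,H^w\cdot\widetilde W .
\]

(1) Put $t=\dim T$ and $A=(2k+3)a|_T$. On the closure of the graph $n\xi-H$ is effective, so $\deg P^\circ_T\leq\vol(\xi|_{P_T})$. Let $\varepsilon>0$ be rational. As $E$ is nef, $\Sym^iE\otimes\OO(i\varepsilon A)$ is globally generated on $T$ for large divisible $i$. Choose sections which form a basis at the generic point. Dualizing, we get an injection of $\Sym^iE^\vee$ into a sum of $\binom{i+\rho-1}{\rho-1}$ copies of $\OO(i\varepsilon A)$. Therefore
\[
h^0(P_T,i\xi)=h^0\big(T,\Sym^iE^\vee\otimes\OO(iA)\big)\leq\binom{i+\rho-1}{\rho-1}\,h^0\big(T,i(1+\varepsilon)A\big).
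\]
Letting $i\to\infty$ and then $\varepsilon\to0$ gives
\[
\vol(\xi|_{P_T})\leq\binom{\rho-1+t}{t}(2k+3)^t\,a^t\cdot T .
\]
Since $\rho\leq2krg$ and $t\leq3g$, this proves (1).

(2) Again put $t=\dim T$. Pass to a resolution of $\widetilde W$ on which the system spanned by the sections $\Res_\sigma(s_i)$ has a free moving part $H_1$. By \eqref{res} with $j=1$ and $l=k$, the class $H-H_1-3na$ is effective. The classes $H$, $H_1$ and $a$ are nef, so
\[
H^w\geq(H_1+3na)^w\geq H_1^{w-t}(3na)^t\geq n^{w-t}(3n)^t\,a^t\cdot T .
\]
In the last step we used that a general fibre of $W\to T$ is a closed subvariety of dimension $w-t$ of a projective space, on which $H_1$ is given by $\OO(n)$.

(3) We may assume that the equations do not all vanish on $W$. The sections \eqref{res} attached to them give sections of $H$ on $\widetilde W$. Blow up their base ideal $\mathcal J$, and let $G$ be the exceptional Cartier divisor. Both $H$ and $H-G$ are nef, so
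\[
H^w\ \geq\ H^w-(H-G)^w\ =\ \sum_{c=1}^{w}G\cdot H^{w-c}(H-G)^{c-1}.
\]
Every component of $G$ contributes non-negatively to every term. Let $W_i$ have codimension $c$ in $W$. By the projection formula, the components of $G$ whose image is $\widetilde W_i$ contribute $e_i\,H^{w-c}\cdot\widetilde W_i$ to the $c$-th term, where $e_i$ is the Samuel multiplicity of $\mathcal J$ at the generic point of $W_i$ \cite[\S4.3]{Fu}. At this point $\mathcal J\subset\mathfrak m^{n/j}$, so $e_i\geq(n/j)^c$. Dividing by $n^w$ we obtain
\[
\deg W\geq\sum_i j^{-\operatorname{codim}W_i}\deg W_i ,
\]
which implies (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Volumes and families of curves}\label{secvol}

Proposition \ref{bezout} bounds a sum of volumes. To bound the number of terms, we must know that none of them is too small. This is not a formal consequence of integrality, because $v(Z)$ contains the factor $(2g-2)^{-\dim Z}$, and losing this factor would change the leading term in our theorems.

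\begin{theo}\label{lowervolume}
Every irreducible locus $Z\subset\Mb_g$ satisfies $v(Z)\geq\exp\big(-O(g\sqrt{\log g})\big)$.
\end{theo}

\begin{proof}
For each fixed $g$ a multiple of $a$ is an ample Cartier divisor, so the volumes have a positive lower bound. We may therefore assume that $g$ is large. Fix a smooth curve $X$ in $Z$. We shall single out $X$ by equations of small degree on a space of dimension $O(g)$. Put
\[
p=\lceil\sqrt{\log g}\,\rceil,\qquad \ell=\lceil g/p\rceil,\qquad u=3^p,\qquad j_0=pu,\qquad j=9pj_0^2 .
\]
Then $u^p>\ell$ and $j=e^{O(p)}$.

\emph{Step 1: an embedding of $X$.} A general line bundle $L$ of degree $g+\ell$ on $X$ is non-special and very ample, as $\ell\geq3$. At a general point its sections have vanishing orders $0,1,\dots,\ell$. Choose one section of order $0$, and one of order $u^i$ for each $i\geq0$ with $u^i\leq\ell$. Add four sections which embed $X$ in $\PP^3$. This gives an embedding $X\subset\PP^N$ with $N\leq p+4$. Expanding integers in base $u$, we see that monomials of degree $j_0$ realize all vanishing orders from $0$ to $\ell$. Hence the Hilbert function satisfies $h_X(j_0)\geq\ell+1$.

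Let $V$ be the common zero set of the forms of degree $j$ which vanish on $X$. We claim that $X$ is an irreducible component of $V$. Otherwise $X\subset Y\subset V$ with $Y$ irreducible of dimension at least two, and $h_Y(j)=h_X(j)$. The $j_0$-th Veronese image of $Y$ spans a projective space of dimension at least $\ell$. Its general hyperplane section is irreducible, has positive dimension and spans the hyperplane, so its Hilbert function in degree $i$ is at least $(\ell-1)i+1$. Summing over the degrees, we get for $i=9pj_0$
\[
h_Y(ij_0)\geq\frac{(\ell-1)i^2}{2}\geq\frac{gi^2}{4p}>2g\,ij_0\geq h^0(X,L^{ij_0})\geq h_X(ij_0).
\]
As $ij_0=j$, this proves the claim.

\emph{Step 2: a space of dimension $O(g)$.} We use Proposition \ref{bezout} with $k=2$, $r=2(N+1)$ and $J=j$. The bundle $\omega_X^2\otimes L^{-1}$ has degree at least $2g$, so it has a base point free pencil. Together with the embedding, this pencil gives a map
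\[
X\longrightarrow\PP^N\times\PP^1\subset\PP^{r-1}
\]
defined by sections of $\omega_X^2$. Thus we get a point $z\in P^\circ$ above each point of $\lambda^{-1}([X])$. There are at least $|\Gamma|/84g$ of them.

For each $z$ choose a component $T$ of $\lambda^{-1}(Z)$ with $z\in P_T^\circ$. Then choose an irreducible component $W_z\ni z$ of the zero locus in $P_T^\circ$ of the quadrics defining the Segre variety. By Proposition \ref{bezout} and \eqref{level}, the degrees of the distinct varieties $W_z$ add up to at most $e^{O(pg)}|\Gamma|\,v(Z)$.

A point of $W_z$ near $z$ is given by a curve $X'$, a non-special line bundle $L'$ of degree $g+\ell$, $N+1$ sections of $L'$ and two sections of $\omega_{X'}^2\otimes L'^{-1}$. Hence
\[
\dim W_z\leq3g+g+(p+5)(\ell+1)+4g=O(g).
\]

\emph{Step 3: cutting down to $X$.} Write the Segre coordinates as an $(N+1)\times2$ matrix, and impose the equations of $V$ on both columns. Let $W_z'\ni z$ be an irreducible component of the resulting zero locus in $W_z$. A point of $W_z'$ near $z$ gives a non-constant morphism $X'\to V$. Its image lies in no component of $V$ other than $X$, since this is an open condition which holds at $z$. So $X'$ maps onto $X$. The two curves have the same genus $g\geq2$, hence they are isomorphic.

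It follows that $W_z'$ lies over a single point of $\Mb$. In particular the $W_z'$ are pairwise distinct, and $\deg W_z'\geq1$ by Proposition \ref{bezout}(2). Applying part (3) to each of the distinct $W_z$, we obtain
\[
\frac{|\Gamma|}{84g}\leq\sum_z\deg W_z'\leq j^{O(g)}e^{O(pg)}|\Gamma|\,v(Z)=e^{O(pg)}|\Gamma|\,v(Z).\qedhere
\]
\end{proof}

Next we need upper bounds. Let $\kappa_{b,w}$ be the first kappa class of $\Mb_{b,w}$, defined by means of the log canonical bundle. By work of Grushevsky \cite{G01} and of Schumacher and Trapani \cite{ST01}, in the form given in \cite[Lemma 2.6]{HMT}, we have
\begin{equation}\label{wp}
\frac{\kappa_{b,w}^{\,t}}{t!}\leq e^{O(b+w)}(2b+w)!\,,\qquad t=3b-3+w .
\end{equation}

\begin{lem}\label{hurwitz}
We have $v(\Mb_g)\leq(2g)!\,e^{O(g)}$. The smooth curves of genus $g$ which admit a non-constant map of degree at most $n$ to a curve of genus at most $b$ are contained in a locus $Z$ with
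\[
v(Z)\leq(2b)!\,(2n)^{O(g)}.
\]
\end{lem}

\begin{proof}
For $t\leq3g-3$ we have $t!\leq e^{O(g)}(2g-2)^t$, so the first claim follows from \eqref{wp}.

For the second we may fix the exact degree $n$ and the exact genus $b$. If $n=1$ or $n>g/2$, we take $Z=\Mb_g$. Assume $2\leq n\leq g/2$. Every cover deforms to a simply branched one, with $w=2g-2-n(2b-2)$ branch points. Note that $w\leq3g$ and $2bn\leq3g$. Let $\overline H$ be the space of admissible covers of this type with ordered branch points, and let $Z$ be its image in $\Mb_g$. Counting monodromy representations, we see that $\overline H\to\Mb_{b,w}$ has degree at most $(n!)^{2b}n^{2w}\leq n^{9g}$.

The map $\overline H\to Z$ is generically finite on each component. For $b\geq2$ this is the theorem of de Franchis and Severi. For $b=1$ it holds because a Jacobian has only countably many elliptic quotients. For $b=0$ it is Segre's theorem that the $n$-gonal locus has dimension $2g+2n-5$ \cite[Ch.~XXI]{ACG}. So $Z$ has pure dimension $t=3b-3+w$. The automorphisms of the base curve which preserve the branch set form a group of order $O(g)$. Reordering the branch points, we find that the degree of $\overline H$ over each component of $Z$ is at least $w!/O(g)$.

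Mark on the source curve all preimages of the branch points, after a finite base change. Its log canonical bundle is then pulled back from the target, so its kappa class is $n\kappa_{b,w}$. Forgetting a marked point lowers the kappa class by a $\psi$-class, which is nef. Hence $n\kappa_{b,w}-\kappa$ is nef on $\overline H$. Together with \eqref{wp} this gives
\[
v(Z)\leq\frac{O(g)}{w!}\,n^{9g+t}\,\frac{\kappa_{b,w}^{\,t}}{(2g-2)^t}\leq(2n)^{O(g)}\frac{(2b+w)!}{w!}\leq(2n)^{O(g)}(2b)!\,.\qedhere
\]
\end{proof}

We can now count components. The equations used below are given by universal formulas in the $s_i$, so their zero loci are $\Gamma$-invariant.

\begin{lem}\label{count}
Let $Z$ be a locus, and let $Y\subset P^\circ$ be the common zero locus, over $\lambda^{-1}(Z)$, of a set of equations of degree at most $j$. If $Y$ is $\Gamma$-invariant, the number of $\Gamma$-orbits of irreducible components of $Y$ is at most
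\[
v(Z)\exp O\big(krg\log(2j)+g\sqrt{\log g}\big).
\]
\end{lem}

\begin{proof}
Each component of $Y$ is a component of the zero locus in $P_T^\circ$, for some component $T$ of $\lambda^{-1}(Z)$. By Proposition \ref{bezout}(1),(3) and \eqref{level}, their degrees add up to at most $(2j)^{O(krg)}|\Gamma|\,v(Z)$.

Consider one orbit, and let $Z'$ be the closure of its image in $\Mb_g$. Every component of $\lambda^{-1}(Z')$ is dominated by a member of the orbit. By Proposition \ref{bezout}(2) and \eqref{level}, the orbit contributes at least $|\Gamma|\,v(Z')/84g$ to the sum. We conclude by Theorem \ref{lowervolume}.
\end{proof}

\begin{theo}\label{maps}
Let $M\subset\PP^N$ be a projective scheme. The morphisms of degree at most $e$ from smooth curves of genus $g\geq2$ to $M$ are contained in at most
\[
g^{2g}\exp O_M\big(e+g\sqrt{\log g}\big)
\]
algebraic families of morphisms to $M$ with irreducible base.
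\end{theo}

\begin{proof}
Let $k\geq2$ be minimal with $k(2g-2)\geq e+2g$, so that $kg=O(e+g)$. For a morphism $f\colon X\to M$ as in the statement, $\omega_X^k\otimes f^*\OO(-1)$ has a base point free pencil. So $f$ is the first component of a map $X\to M\times\PP^1\subset\PP^{2N+1}$ defined by sections of $\omega_X^k$. Apply Lemma \ref{count}, with $Z=\Mb_g$, to the equations of $M\times\PP^1$, and use Lemma \ref{hurwitz}. On each component, the points where the sections have no common zero form an open set, which carries a family of morphisms to $M$. Components in the same $\Gamma$-orbit give the same morphisms.
\end{proof}

The factor $g^{2g}$ is optimal, as the \'etale covers of a fixed curve of genus two show. For plane curves with cusps we have to add a differential equation.

\begin{theo}\label{classes}
Let $Z\subset\Mb_g$ be a locus. The number of equisingular classes of degree $d$ which contain a curve with normalization in $Z$ is at most
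\[
v(Z)\exp O\big(d+g\sqrt{\log g}\big).
\]
\end{theo}

\begin{proof}
Let $f\colon X\to\PP^2$ be the normalization of such a curve. Its Gauss map has degree $d^*=2d+2g-2-c$, where $c$ is the number of cusps. Let $k\geq2$ be minimal with $k(2g-2)\geq3d+4g$. As before, we can complete $f$ and its Gauss map to a map
\[
X\longrightarrow\PP^2\times\check\PP^2\times\PP^1\subset\PP^{17}
\]
defined by $18$ sections $s_{\alpha\beta\gamma}$ of $\omega_X^k$. These sections satisfy the Segre quadrics and the cubic equations
\[
\mathbf y\times(\mathbf x\times d\mathbf x)=0 .
\]
Here $\mathbf x$ is any of the vectors $(s_{0\beta\gamma},s_{1\beta\gamma},s_{2\beta\gamma})$, and $\mathbf y$ is any of the vectors $(s_{\alpha0\gamma'},s_{\alpha1\gamma'},s_{\alpha2\gamma'})$. The cubic equations take values in $\omega^{3k+1}$. If the first component of a map is non-constant, they say that the second component is its Gauss map.

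Let $Y$ be the zero locus of all these equations over $\lambda^{-1}(Z)$. Let $U\subset Y$ be the set where the sections have no common zero, and the first component is the normalization of a curve of degree $d$ with only nodes and ordinary cusps. We claim that $U$ is open, and that the numbers of nodes and cusps are locally constant on it.

Indeed, near a point of $U$ the first component remains birational onto its image, and $d$ and $d^*$ are constant. So the degree $2d+2g-2-d^*$ of its ramification divisor is constant. Each cusp is a simple ramification point and gives rise to at most one ramification point nearby. Hence all cusps persist, and they remain ordinary. The nodes persist as well, and the genus formula leaves no room for further singularities. As $U$ is constructible, the claim follows.

Thus each irreducible component of $Y$ meets $U$ in a connected set, and gives at most one equisingular class. Components in the same $\Gamma$-orbit give the same class. Since $kg=O(d+g)$, Lemma \ref{count} concludes the proof.
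\end{proof}

Theorem \ref{cuspidal} is the case $Z=\Mb_g$, by Lemma \ref{hurwitz}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zariski multiplets}

We start with the lower bound. By \cite[Introduction]{CD16}, in the case $n=5$, there is a smooth compact ball quotient $S_0$ whose Albanese map is a fibration $S_0\to D_0$ with the following properties. The base has genus $2$ and the general fibre $F$ has genus $4$. There are three singular fibres, each consisting of two smooth curves of genus $2$ which meet transversally in one point. Hence $e(S_0)=15$, $K_{S_0}^2=45$ and $\chi(\OO_{S_0})=5$.

\begin{prop}\label{lower}
There is a constant $\varepsilon>0$ such that, for all large $n$, there are at least $\varepsilon(n!)^2$ surfaces with pairwise non-isomorphic fundamental groups, with
\[
K^2=45n,\qquad\chi=5n,\qquad q=n+1,
\]
and with $mK$ very ample for all $m\geq2$.
\end{prop}

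\begin{proof}
By the Frobenius--Mednykh formula there are at least $2(n!)^3$ homomorphisms $\pi_1(D_0)\to\sym_n$. By Liebeck and Shalev \cite{LS04}, the proportion of those whose image contains the alternating group tends to one. So for large $n$ they give at least $(n!)^2$ inequivalent connected \'etale covers $D\to D_0$ of degree $n$. The curve $D$ has genus $n+1$, and $S=S_0\times_{D_0}D$ is a ball quotient with the stated values of $K^2$ and $\chi$.

The number $2q(S)-2(n+1)$ is the dimension of the space of monodromy invariants in $H^1(F,\CC)\otimes\CC^n$. There are no invariants in $H^1(F,\CC)$, as $q(S_0)=2$. The non-trivial summand of $\CC^n$ is irreducible of dimension $n-1>8$, so it contributes none either. Thus $q(S)=n+1$, and $S\to D$ is the Albanese fibration.

The components of fibres have canonical degree $3$ or $6$. All other curves have canonical degree at least $2n$, since $K_{S/D}$ is nef. So $S$ contains no curve of canonical degree at most $2$, and Reider's theorem \cite{R88} shows that $mK_S$ is very ample for $m\geq2$.

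The moduli map $D_0\to\Mb_4$ is non-constant; let $\delta$ be its degree onto its image. The surface $S$ determines its Albanese fibration, and hence the moduli map $D\to\Mb_4$. This map has at most $\delta$ lifts to $D_0$. So at most $\delta$ of our covers give isomorphic surfaces. By Mostow rigidity, the fundamental group determines a ball quotient up to complex conjugation. We may take $\varepsilon=1/(2\delta)$.
\end{proof}

By \eqref{invariants} and Lemma \ref{transfer}(1), the generic $m$-canonical branch curves of these surfaces form a Zariski multiplet. For $m=2$ we get at least $\varepsilon(n!)^2=d^{(1/315+o(1))d}$ irreducible curves of degree $d=630n$, with
\[
\frac12d^2-\frac{25}{3}d\ \text{ nodes}\qquad\text{and}\qquad\frac{29}{6}d\ \text{ cusps}.
\]

For the upper bound we observe that the ramification curve of a fibred surface lies in a locus of small volume.

\begin{prop}\label{fibred}
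Fix $m\geq2$, and let $x,h\geq2$. The generic $m$-canonical branch curves of surfaces with $\chi\leq x$ lie in at most $\exp O_m(x\log x)$ equisingular classes. If the surfaces are required to have a fibration with fibres of genus at most $h$ over a curve of genus at most $b$, the number of classes is at most
\[
(2b)!\,\exp O_m\big(x\log h+x\sqrt{\log x}\big).
\]
\end{prop}

\begin{proof}
We have $K_S^2\leq9x$. By \eqref{invariants} there are at most $9x$ possible pairs $(d,g)$, and $d,g=O_m(x)$. The first claim follows from Theorem \ref{cuspidal}.

Let $S\to D$ be a fibration as in the statement, with general fibre $F$. The ramification curve $R$ is irreducible and ample, so it maps onto $D$, with degree
\[
R\cdot F=(3m+1)K_S\cdot F\leq(3m+1)(2h-2).
\]
By Lemma \ref{hurwitz}, all such curves $R$ of genus $g$ lie in a locus of volume at most $(2b)!\,h^{O_m(x)}$. Now apply Theorem \ref{classes}.
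\end{proof}

\begin{lem}\label{genus}
Let $S$ be a minimal surface of general type with $\chi\leq x$ and $q\geq5\sqrt x$. Then $S$ has a fibration with fibres of genus $h\leq1+4x/q$ over a curve of genus $b$, where $q/2\leq b\leq q$.
\end{lem}

\begin{proof}
As $q\geq5$, we have $4p_g<4x+4q\leq\frac{24}{25}q^2$. Proposition \ref{cdf} gives a fibration with $b\geq q/2$, and clearly $b\leq q$. The bound on $h$ follows from the inequality $\chi\geq(b-1)(h-1)$ \cite{B82}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{lower} with $n=q-1$ shows that both logarithms are at least $2q\log q-O(q)$.

The members of a Zariski multiplet lie in distinct equisingular classes. Moreover, if $K_S$ is ample then $5K_S$ is very ample by Bombieri's theorem, and by Lemma \ref{transfer}(2) the class of a generic $5$-canonical branch curve determines the deformation type of $S$. So for both upper bounds it suffices to count equisingular classes.

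If $q<5\sqrt x$, then $\log x\leq2\log(x/q)+O(1)$, and the first bound of Proposition \ref{fibred} is absorbed by the error term. If $q\geq5\sqrt x$, we combine Lemma \ref{genus} with the second bound. Since $(2q)!\leq4^qq^{2q}$, the logarithm of the number of classes is at most
\[
2q\log q+O_m\Big(x\log\frac xq+x\sqrt{\log x}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gieseker}]
Proposition \ref{lower} gives the lower bound for connected components. It remains to bound the number of irreducible components from above.

For large $q$, Lemma \ref{genus} applies to all the surfaces in question and gives $h\leq1+4A$. The fibration contracts all rational curves, so it factors through a map $f\colon Y\to D$ from the canonical model. The divisor $5K_Y$ is very ample, and $Y$ has only isolated hypersurface singularities. Hence six general sections of $5K_Y$ embed $Y$ in $\PP^5$. We obtain a flat family $Y\subset D\times\PP^5$, and thus a morphism from $D$ to the Hilbert scheme $\mathcal H_h$ of curves of degree $10(h-1)$ and arithmetic genus $h$ in $\PP^5$.

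Fix a Pl\"ucker embedding of $\mathcal H_h$ by means of forms of a large degree $t$, depending only on $h$. The pull-back of $\OO(1)$ to $D$ is the determinant of $\mathcal E=f_*\OO(5tK_Y)$. By Riemann--Roch its degree is
\[
\chi(Y,5tK_Y)+(b-1)\operatorname{rank}\mathcal E=O_A(q).
\]
We apply Theorem \ref{maps} to the finitely many schemes $\mathcal H_h$ and to all $b$ between $q/2$ and $q$. Our morphisms are then contained in at most $q^{2q}\exp O_A(q\sqrt{\log q})$ families with irreducible base.

Each family yields a flat projective family of surfaces. Its fibres which are canonical models of surfaces of general type are parametrized by an open subset of the base. This open subset has irreducible image in the moduli space \cite{Gie77}. Finitely many such images cover the part of the moduli space under consideration, so their number bounds the number of its irreducible components.
\end{proof}

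We close with the cases which are not settled here. For $q>x/5$ our upper bound remains valid, but we have no general construction to match it. For regular surfaces, Proposition \ref{fibred} shows that those with ample canonical class and a fibration of genus $x^{o(1)}$ fall into $x^{o(x)}$ deformation types. Theorem \ref{main} suggests that $N(x,0)=x^{o(x)}$ without any assumption on fibrations, but we do not know how to prove this.

\end{document}
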